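\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks

\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Lie}{\mathrm{Lie}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Sharp area bounds and rigidity of rotating marginally outer trapped two-spheres without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

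\begin{document}
\maketitle

\begin{abstract}
In \cite{GM25}, G.~J.~Galloway and A.~Mendes studied an area bound for axisymmetric marginally outer trapped surfaces (MOTS) in axisymmetric initial data sets with $\mu-|J|\ge c>0$. Their rigidity theorem forces the rotation to vanish, and the rotating Nariai spacetimes do not attain their bound. Here we prove a sharp bound, and a splitting theorem whose models do rotate, with no symmetry assumption on the data or on the surface. A weakly outermost, outer area-minimizing sphere that attains the bound in the Nariai range has an outer neighborhood that is a slice of a rotating Nariai spacetime. This range is optimal. For area-minimizing MOTS, local and global rigidity hold for every $c\in\R$, and the models are all the near-horizon geometries of the extreme Kerr and Kerr--(anti-)de Sitter family.
\end{abstract}

\section{Introduction}

A lower bound on scalar curvature limits the size of a stable minimal surface, and a surface of the largest possible size tends to determine the geometry around it. The model result for spheres is due to Bray, Brendle, and Neves \cite{BBN}: if the scalar curvature of a three-manifold is at least $2c>0$, then an area-minimizing sphere has area at most $4\pi/c$, and equality makes the manifold a cylinder near the sphere.

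In general relativity the corresponding objects are marginally outer trapped surfaces (MOTS), and the curvature bound becomes the energy condition $\mu-|J|\ge c$. Galloway and Mendes carried the theorem over to this setting in \cite{GM18}. In \cite{GM25} they considered data with a Killing field, for which the bound improves to $|\Sigma|\le4\pi/(c+\omega)$, where $\omega\ge0$ measures rotation. They obtained a splitting when a weakly outermost $\Sigma$ attains this bound, is outer area-minimizing, and also minimizes $\omega$. These hypotheses turn out to force $\omega=0$. The rotating Nariai spacetimes, which are the natural models, fall slightly short of the bound.

The sharp relation between the area and the Komar angular momentum $\cJ$ of an \emph{axisymmetric} stable MOTS is
\begin{equation}\label{eq:intro}
(8\pi\cJ)^2\le|\Sigma|^2\Big(1-\frac{c|\Sigma|}{4\pi}\Big)\Big(1-\frac{c|\Sigma|}{12\pi}\Big).
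\end{equation}
For $c=0$ it is due to Dain and Reiris \cite{DR} and to Jaramillo, Reiris, and Dain \cite{JRD}. For $c>0$ it is due to Gabach Cl\'ement, Reiris, and Simon \cite{GRS}; Bryden and Khuri \cite{BK} simplified the proof and included charge. The equality statements in those papers concern the surface alone. The closest result known to us on the surrounding data is Reiris's rigidity theorem for the extreme Kerr throat \cite[Theorem~2]{R}, which assumes maximal, axisymmetric, homogeneously regular vacuum data on $\R\times S^2$, with $c=0$.

In this paper we prove the rotating version of the splitting theorem, and we remove the symmetry. We first extend the Komar integral to arbitrary spheres by means of conformal rotations, and prove \eqref{eq:intro} for every stable spherical MOTS and every $c\in\R$. For $c<0$ we know of no earlier proof even in axisymmetry. The argument uses one explicit family of test functions in place of the harmonic map methods of the papers above. We then show that, if an outer area-minimizing MOTS attains equality, the data just outside it form a slice of the corresponding near-horizon spacetime, provided that the surface is either minimal, or weakly outermost with $c|\Sigma|>2\pi(3-\sqrt3)$. The latter range is exactly that of the Nariai spacetimes, and it cannot be enlarged. No Killing field, maximality, conservation of angular momentum, or minimization of $\omega$ is assumed. Axisymmetry is part of the conclusion.

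\medskip

Section~\ref{sec:prelim} fixes notation and defines the angular momentum. The inequality and its equality case (Proposition~\ref{prop:inf}) are proved in Section~\ref{sec:stab}. Section~\ref{sec:fol} contains two lemmas on foliations; the second constructs leaves that are allowed to leave the initial data set. The main result (Theorem~\ref{thm:main}) and its global form (Corollary~\ref{cor:global}) are in Section~\ref{sec:main}. In Section~\ref{sec:models} we identify the model spacetimes and show that the hypotheses are needed.

\section{Preliminaries}\label{sec:prelim}

All manifolds are smooth and orientable. An initial data set $(M^3,g,K)$ is a Riemannian three-manifold with a symmetric $(0,2)$-tensor. With $\tau=\tr K$, its energy and momentum densities are
\[
\mu=\tfrac12(R_g-|K|^2+\tau^2),\qquad J=\div(K-\tau g).
\]

Let $\Sigma\subset M$ be a closed connected surface with outward unit normal $\nu$. We write $\gamma$, $\kappa$, $A$, and $H=\tr A=\div_\Sigma\nu$ for its metric, Gaussian curvature, second fundamental form, and mean curvature. We put
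\[
p=K|_{T\Sigma},\qquad k=\tr p,\qquad X=K(\nu,\cdot)|_{T\Sigma},\qquad J^\top=J|_{T\Sigma},
\]
as well as $\chi^\pm=p\pm A$ and $\theta^\pm=k\pm H$. The surface is a \emph{MOTS} if $\theta^+\equiv0$. An \emph{outer neighborhood} is a collar $[0,\e)\times\Sigma$ on the side of $\nu$. Our local results use the energy condition only on such a collar. Thus $\Sigma$ may be a boundary component of $M$, in which case we extend the data smoothly across it in any way.

Consider a foliation with $g=\phi^2dt^2+\gamma_t$, and let a dot denote the Lie derivative along $\p_t=\phi\nu$. Then $\dot\gamma=2\phi A$ and
\begin{align}
\dot H&=-\Delta\phi+\phi\Big(\kappa-\mu-|X|^2-\tfrac12|A|^2-\tfrac12|p|^2+\tfrac12(k^2-H^2)+kK_{\nu\nu}\Big),\label{eq:H}\\
\dot k&=\phi^{-1}\div(\phi^2X)+\phi\big(HK_{\nu\nu}-\langle p,A\rangle-J(\nu)\big),\label{eq:k}\\
\dot X&=\phi J^\top-\phi HX-\div(\phi p)+\phi\,dk+d(\phi K_{\nu\nu}),\label{eq:X}
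\end{align}
where all operators are those of the leaves. The first formula is the variation of mean curvature combined with the Gauss equation. The other two are the normal and tangential parts of the definition of $J$. Adding \eqref{eq:H} and \eqref{eq:k} gives
\begin{equation}\label{eq:theta}
\dot\theta^+/\phi=\div Y-|Y|^2+Q+\tau\theta^+-\tfrac12(\theta^+)^2,
\end{equation}
where $Y=X-d\ln\phi$ and $Q=\kappa-\mu-J(\nu)-\frac12|\chi^+|^2$. As in Galloway and Schoen \cite{GS}, integrating by parts and completing the square gives, for any $f>0$,
\begin{equation}\label{eq:square}
\int_\Sigma f^2(\div Y-|Y|^2)\,dA=\int_\Sigma\big(|\nabla f|^2-f^2|X-du|^2\big)\,dA,\qquad u=\ln(\phi/f).
\end{equation}

On a MOTS, \eqref{eq:theta} reads $\dot\theta^+=L\phi$ for a linear elliptic operator $L$. Both $L$ and its adjoint have the same real, simple principal eigenvalue $\lambda_1(L)$, with positive eigenfunctions \cite{AMS}. The MOTS is \emph{stable} if $\lambda_1(L)\ge0$.

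Now let $\Sigma$ be a two-sphere. An \emph{axial field} on $\Sigma$ is a conformal Killing field $\eta$ of $\gamma$ that generates an effective action of $\R/2\pi\mathbb Z$. These are the rotation fields of the round metrics conformal to $\gamma$. By uniformization, every sphere has one for each ordered pair of distinct points. Given $\eta$, there is a unique way to write
\[
\gamma=e^{2\psi}\gamma_\eta,
\]
where $\gamma_\eta$ is invariant under $\eta$ and $\psi$ has mean zero on each orbit with respect to the flow parameter. (Write $\gamma$ as a multiple of an invariant metric and average the logarithm of the factor.) We define the \emph{angular momentum about $\eta$} by
\begin{equation}\label{eq:defJ}
\cJ_\eta=\frac1{8\pi}\int_\Sigma X(\eta)\,dA_{\gamma_\eta}.
\end{equation}
It is unchanged when an exact form is added to $X$, so for a surface in a spacetime it does not depend on the slice. If $\eta$ is a Killing field of $\gamma$, then $\gamma_\eta=\gamma$ and $\cJ_\eta$ is the Komar angular momentum. Conformal Killing fields were used to define angular momentum by Korzy\'nski \cite{Ko}. His definition differs from \eqref{eq:defJ} in that it keeps the area element of $\gamma$.

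\section{Stability and infinitesimal rigidity}\label{sec:stab}

We treat two notions of stability together.

\begin{lemma}\label{lem:stab}
Let $\Sigma$ be a MOTS along which $\mu-|J|\ge c$. Assume that either
\begin{center}
{\rm(S)} $\Sigma$ is a stable MOTS,\qquad or\qquad {\rm(M)} $\Sigma$ is a stable minimal surface.
\end{center}
Let $f>0$ be smooth. In case {\rm(S)} put $u=\ln(\phi/f)$, where $\phi>0$ is a principal eigenfunction of $L$. In case {\rm(M)} put $u=0$. Then $W=X-du$ satisfies
\begin{equation}\label{eq:stab}
\int_\Sigma\big(|\nabla f|^2+(\kappa-c-|W|^2)f^2\big)\,dA\ge0.
\end{equation}
Suppose that equality holds. Then $\lambda_1(L)=0$, $\chi^+=0$, and $J^\top=0$ in case {\rm(S)}, while $A=p=0$, $\mu=c$, and $J=0$ along $\Sigma$ in case {\rm(M)}. If moreover $\div(f^2W)=0$, then in both cases
\begin{equation}\label{eq:kernel}
-\Delta f+(\kappa-c-|W|^2)f=0.
\end{equation}
\end{lemma}

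\begin{proof}
In case (S) we have $0\le\lambda_1(L)=\div Y-|Y|^2+Q$ and $Q\le\kappa-c$. Thus \eqref{eq:square} gives \eqref{eq:stab}. Equality forces $\lambda_1(L)=0$, $\chi^+=0$, and $\mu+J(\nu)=\mu-|J|=c$, so $J^\top=0$. Substituting $Y=W-d\ln f$ in $\div Y-|Y|^2+\kappa-c=0$ gives \eqref{eq:kernel} when $\div(f^2W)=0$.

In case (M) we have $H=k=0$. By \eqref{eq:H}, the Jacobi operator is
\[
-\Delta+\kappa-\mu-|X|^2-\tfrac12|A|^2-\tfrac12|p|^2.
\]
All the claims follow from its nonnegativity.
\end{proof}

We next describe the extremal spheres. Given $R>0$ and $|\beta|<\sqrt3$, define $\lambda\le1$ and $c$ by
\begin{equation}\label{eq:param}
\beta^2(1-\lambda/3)=1-\lambda,\qquad c=\lambda/R^2.
\end{equation}
On $S^2$, with coordinates $x\in[-1,1]$ and $\varphi\in\R/2\pi\mathbb Z$, put
\begin{gather}
\Gamma=1+\beta^2x^2,\qquad P=\frac{(1-x^2)\big(2-\lambda+\frac13\lambda\beta^2x^2\big)}{\Gamma},\label{eq:P}\\
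\gamma_0=R^2\Big(\frac{dx^2}{P}+P\,d\varphi^2\Big),\qquad X_0=\frac{\beta P}{\Gamma}\,d\varphi.\label{eq:model}
\end{gather}
The second factor in the numerator of $P$ is affine in $x^2$, with values $2-\lambda$ at $x=0$ and $1+\beta^2$ at $x=\pm1$. Hence $P>0$ on $(-1,1)$ and $P'(\pm1)=\mp2$, so $\gamma_0$ is a smooth metric of area $4\pi R^2$. The form $\Gamma X_0$ is dual to a Killing field $Z$. We set
\[
Z=\beta R^{-2}\p_\varphi,\qquad b=X_0(Z)=\Gamma|X_0|_0^2=\frac{\beta^2P}{R^2\Gamma},\qquad f=\sqrt\Gamma,
\]
where the subscript $0$ refers to $\gamma_0$. Part (2) of the next lemma is the familiar constancy of the curvature of the Lorentzian factor of a near-horizon geometry; compare \cite{KL}.

\begin{lemma}\label{lem:model}
The data \eqref{eq:model} have the following properties.
\begin{enumerate}
\item[\rm(1)] $\cL f=0$, where $\cL=-\Delta_0+\kappa_0-c-|X_0|_0^2$. In particular $\cL\ge0$, and $f$ spans its kernel.
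\item[\rm(2)] The function $\frac12\Delta_0\Gamma+c\Gamma-2b$ equals the constant
\[
\sigma=\frac{\lambda-\beta^2(2-\lambda)}{R^2}=\frac{3-(3-2\lambda)^2}{R^2(3-\lambda)}.
\]
Thus $\sigma>0$ if and only if $\lambda>(3-\sqrt3)/2$.
\item[\rm(3)] $8\pi\cJ_{\p_\varphi}=4\pi R^2\beta(1-\lambda/3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any function $P$, the metric in \eqref{eq:model} has curvature $-P''/(2R^2)$, and its Laplacian acts on functions of $x$ as $R^{-2}\p_xP\p_x$. So $\cL f=0$ is equivalent to
\begin{equation}\label{eq:ode}
\tfrac12\Gamma P''+\beta^2xP'+2\beta^2P/\Gamma+\lambda\Gamma=0.
\end{equation}
In terms of $\Pi=\Gamma P$, this reads $\Gamma\Pi''-2\beta^2x\Pi'+2\beta^2\Pi+2\lambda\Gamma^2=0$. The quartic in \eqref{eq:P} satisfies this equation by \eqref{eq:param}, which proves (1).

The function in (2), multiplied by $R^2$, is $\beta^2(xP)'+\lambda\Gamma-2\beta^2P/\Gamma$. Its derivative is $2\beta^2x/\Gamma$ times the left side of \eqref{eq:ode}, and its value at $x=0$ is $\lambda-\beta^2(2-\lambda)$. This proves (2). Integrating (2) in $x$ gives $\beta^2\int_{-1}^1P/\Gamma\,dx=2\beta^2(1-\lambda/3)$, and (3) follows.
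\end{proof}

We call a sphere $\Sigma\subset M$ a \emph{throat} if it can be parametrized so that $(\gamma,X)=(\gamma_0,X_0)$, and if $A=p=0$, $\mu=c$, and $J=0$ along it. Here the parameters are related by \eqref{eq:param}.

\begin{proposition}[Area bound and infinitesimal rigidity]\label{prop:inf}
Let $c\in\R$, and let $\Sigma$ be a spherical MOTS satisfying {\rm(S)} or {\rm(M)}, along which $\mu-|J|\ge c$. Let $\eta$ be any axial field on $\Sigma$, and put
\[
\lambda=\frac{c|\Sigma|}{4\pi},\qquad j=\frac{8\pi\cJ_\eta}{|\Sigma|}.
\]
Then $\lambda\le1$ and
\begin{equation}\label{eq:ineq}
j^2\le(1-\lambda)(1-\lambda/3).
\end{equation}
If equality holds in \eqref{eq:ineq}, then $\gamma=\gamma_0$ and $X=X_0+du$, where $4\pi R^2=|\Sigma|$, $\beta=j/(1-\lambda/3)$, and $u$ is the function of Lemma~\ref{lem:stab} for $f=\sqrt\Gamma$. Moreover, $\eta=\p_\varphi$ if $j\ne0$. In case {\rm(S)}, we have $\lambda_1(L)=0$, $\chi^+=0$, and $J^\top=0$. In case {\rm(M)}, $\Sigma$ is a throat.
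\end{proposition}

\begin{proof}
In this proof $4\pi R^2$ denotes the area of $\gamma_\eta$. In area coordinates (compare \cite{DR}) we have $\eta=\p_\varphi$ and $\gamma_\eta=R^2(dx^2/P+P\,d\varphi^2)$. Here $P$ is some smooth function on $[-1,1]$, positive in the interior, with $P(\pm1)=0$ and $P'(\pm1)=\mp2$. Put
\[
y=\frac{4\pi R^2}{|\Sigma|},\qquad I=\frac1{|\Sigma|}\int_\Sigma x^2\,dA.
\]
By Jensen's inequality, $e^{2\psi}$ has mean at least $1$ on each orbit. So $y\le1$, with equality only if $\psi\equiv0$. Integrating $x^2$ and $1-x^2$ gives $y/3\le I\le1-2y/3$.

We have $\kappa\,dA=(\kappa_{\gamma_\eta}-\Delta_{\gamma_\eta}\psi)\,dA_{\gamma_\eta}$, and $\Delta_{\gamma_\eta}\psi$ has mean zero on each orbit. Since the $L^2$ product of $1$-forms is conformally invariant,
\begin{equation}\label{eq:4pi}
\int_\Sigma(|\nabla x|^2+\kappa x^2)\,dA=2\pi\int_{-1}^1\big(P-\tfrac12x^2P''\big)\,dx=2\pi\Big[xP-\tfrac12x^2P'\Big]_{-1}^1=4\pi.
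\end{equation}

For arbitrary $\beta\in\R$, let $f=(1+\beta^2x^2)^{1/2}$ and $W_\beta=\beta Pf^{-2}d\varphi$. Since $|P\,d\varphi|=|dx|$,
\[
|\nabla f|^2+f^2|W_\beta|^2=\frac{\beta^4x^2+\beta^2}{f^2}\,|\nabla x|^2=\beta^2|\nabla x|^2.
\]
The form $f^2W_\beta$ is $\gamma_\eta$-dual to the divergence-free field $\beta R^{-2}\eta$, so
\[
\int_\Sigma f^2\langle X-du,W_\beta\rangle\,dA=8\pi\beta R^{-2}\cJ_\eta=4\pi\beta j/y.
\]
Insert $|W|^2=|W-W_\beta|^2+2\langle W,W_\beta\rangle-|W_\beta|^2$ in \eqref{eq:stab}. By \eqref{eq:4pi} and Gauss--Bonnet, that inequality becomes
\begin{equation}\label{eq:key}
\frac1{4\pi}\int_\Sigma f^2|W-W_\beta|^2\,dA\le1-\lambda+\beta^2(1-\lambda I)-\frac{2\beta j}{y}.
\end{equation}

Taking $\beta=0$ gives $\lambda\le1$. The bounds on $I$ give
\[
y^2(1-\lambda I)\le
\begin{cases}
y^2-\lambda y^3/3,&0\le\lambda\le1,\\
y^2+|\lambda|(y^2-2y^3/3),&\lambda<0.
\end{cases}
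\]
Both expressions increase strictly on $0<y\le1$, and equal $1-\lambda/3$ at $y=1$. Now take $\beta=yj/(1-\lambda/3)$. The right side of \eqref{eq:key} is then at most $1-\lambda-j^2/(1-\lambda/3)$, which proves \eqref{eq:ineq}.

Suppose that equality holds in \eqref{eq:ineq}. Then $W=W_\beta$, and \eqref{eq:stab} is an equality. If $j=0$, then $f=1$ and $W=0$, so \eqref{eq:kernel} gives $\kappa=c$. This is the model with $\beta=0$. If $j\ne0$, then $y=1$, so $\gamma=\gamma_\eta$ and \eqref{eq:param} holds. Now \eqref{eq:kernel} says that $P$ solves \eqref{eq:ode}. This linear equation is regular on $[-1,1]$, and $P(-1)=0$, $P'(-1)=2$. Hence $P$ is given by \eqref{eq:P}. The remaining assertions follow from Lemma~\ref{lem:stab}.
\end{proof}

\begin{remark}\label{rem:omega}
Taking $f=1$ in \eqref{eq:stab} shows that $\Sigma$ is automatically a sphere when $c>0$, and that
\[
c|\Sigma|+\inf_u\int_\Sigma|X-du|^2\,dA\le4\pi.
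\]
In the axisymmetric setting of \cite{GM25}, the infimum is $\omega|\Sigma|=\int_\Sigma X(\eta)^2/|\eta|^2\,dA$. So the bound $|\Sigma|\le4\pi/(c+\omega)$ comes from the member $\beta=0$ of the family \eqref{eq:key}. It is strict on every rotating model, because the constants are then not in the kernel of $\cL$.
\end{remark}

\section{Foliation lemmas}\label{sec:fol}

In this section and the next, an integral without a domain is taken over $(S^2,\gamma_0)$, and $\|\cdot\|$ is the corresponding $L^2$ norm. Gradients are taken with respect to $\gamma_0$, and $m=\int\Gamma$. Foliations $\{\Sigma_t\}_{0\le t\le\e}$ are smooth up to $\Sigma_0=\Sigma$, and we put
\[
a(t)=|\Sigma_t|-|\Sigma|.
\]
Constants $C$, and those implicit in $O(\cdot)$, may depend on the data and on the foliation but not on $t$. We decrease $\e$ when necessary.

The first lemma replaces conservation of angular momentum, which is not available without a Killing field.

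\begin{lemma}\label{lem:conf}
Let $\{\Sigma_t\}$ be a foliation with lapse $\phi$ in an initial data set, and suppose that $\Sigma_0$ has metric $\gamma_0$. There is a smooth field $V$ tangent to the leaves such that, when the leaves are identified by the flow of $\phi\nu+V$, we have $\gamma_t=e^{2w}\gamma_0$ and
\begin{equation}\label{eq:Vw}
\|V\|_{H^1}\le C\|A\|,\qquad\|w\|^2\le Ct\int_0^t\|A\|^2\,dt.
\end{equation}
With this identification, put $\xi=X-X_0$ and $\cM(t)=\int\big((e^{2w}-1)b+\xi(Z)\big)$. Then
\begin{equation}\label{eq:flux}
\begin{split}
\cM'={}&\int\phi\Big(H\big(e^{2w}b-X(Z)\big)+Z(k)+J(Z)\Big)\\
&+\int\Big((1-e^{2w})V(b)+d\xi(V,Z)+\phi\,\mathring p(\nabla e^{-2w},Z)\Big),
\end{split}
\end{equation}
where a ring denotes the trace-free part. The second integral is bounded in absolute value by $C(\|A\|^2+\|p\|^2+\|\xi\|^2+\|\nabla w\|^2+\|w\|^2)$.
\end{lemma}

\begin{proof}
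Let $\cD_tV$ be the trace-free part of $\Lie_V\gamma_t$. The operator $\cD_t$ is elliptic. Its adjoint is injective, because $S^2$ has no nonzero holomorphic quadratic differential. Put
\[
V=-\cD_t^*(\cD_t\cD_t^*)^{-1}(2\phi\mathring A).
\]
This field is smooth in all variables, and the first estimate in \eqref{eq:Vw} is the elliptic estimate. Along the flow of $\phi\nu+V$, the metric has derivative $(\phi H+\div_{\gamma_t}V)\gamma_t$. Hence $\gamma_t=e^{2w}\gamma_0$, with $w=0$ at $t=0$ and
\[
\p_te^{2w}=e^{2w}\phi H+\div_0(e^{2w}V).
\]
Thus $\|\p_tw\|\le C\|A\|$, which gives the second estimate. We also obtain
\[
\frac d{dt}\int e^{2w}b=\int e^{2w}\big(\phi Hb-V(b)\big).
\]

Along the same flow, $X$ has derivative $\dot X+dX(V,\cdot)+d(X(V))$, with $\dot X$ given by \eqref{eq:X}. We evaluate this on $Z$ and integrate. Exact forms contribute nothing, since $\div_0Z=0$. Since $X_0$ is invariant under $Z$, Cartan's formula gives $dX(V,Z)=V(b)+d\xi(V,Z)$. Finally,
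\[
\div_{\gamma_t}(\phi p)=e^{-2w}\div_0(\phi\mathring p)+\tfrac12d(\phi k).
\]
As $Z$ is Killing for $\gamma_0$, the term $-\div(\phi p)$ therefore contributes $\int\phi\,\mathring p(\nabla e^{-2w},Z)$. This proves \eqref{eq:flux}. The last assertion follows from \eqref{eq:Vw} and the identity
\[
\int d\xi(V,Z)=-\int\big(\xi(Z)\div_0V+\xi([V,Z])\big).\qedhere
\]
\end{proof}

The splitting arguments of \cite{BBN,GM18,GM25} use a foliation on whose leaves either $H$ or $\theta^+$ is constant. We need to control both $H$ and $k$, because of the term $kK_{\nu\nu}$ in \eqref{eq:H}. We therefore let the leaves move in an auxiliary spacetime. That spacetime need not satisfy an energy condition, but the violation is controlled by the area of the leaves.

\begin{lemma}[Foliation lemma]\label{lem:fol}
Let $\Sigma$ be a throat, with $\mu-|J|\ge c$ on an outer neighborhood. Suppose that every sufficiently small outward normal graph over $\Sigma$ has area at least $|\Sigma|$. Then a neighborhood of $\Sigma$ in $(M,g,K)$ is a slice of a Lorentzian four-manifold containing a second spacelike hypersurface $\widetilde M$, tangent to $M$ along $\Sigma$, with the following properties. It has a foliation $\{\Sigma_t\}_{0\le t\le\e}$ whose lapse is $f$ on $\Sigma_0=\Sigma$. There are smooth functions $q$ and $\rho\ge0$ on $\widetilde M$, and a smooth curve $h(t)=(h_1,h_2)\in\R^2$ with $h(0)=0$, such that:
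\begin{enumerate}
\item[\rm(1)] For the data induced on $\widetilde M$, the leaves satisfy $(k,H)=Nh(t)$. Here $N$ is a smooth $2\times2$ matrix function on $\widetilde M$, equal to $f\,\mathrm{Id}$ on $\Sigma$.
\item[\rm(2)] $a'=mh_2$, and $\|q\|^2\le Ca$ on each leaf. In particular, $a\ge0$.
\item[\rm(3)] The densities of $\widetilde M$ satisfy
\[
\tilde\mu-c\ge\tfrac12\rho-Cq^2,\qquad|\tilde\mu-c|+|\tilde J|\le C(\rho+q^2).
\]
\item[\rm(4)] If $q\equiv0$, then $\widetilde M$ is an outer neighborhood of $\Sigma$ in $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The spacetime.} Near $\Sigma$ in $\R\times M$, consider
\[
\bar g=-ds^2+g_s,\qquad g_s=g+2sK+s^2B_2+s^3B_3.
\]
The spatial components $\overline{\mathrm{Ric}}_{ij}$ equal $\frac12\p_s^2(g_s)_{ij}$ plus terms involving at most one $s$-derivative. So we can choose $B_2$, and then $B_3$, such that $\overline{\mathrm{Ric}}_{ij}-c\bar g_{ij}=O(s^2)$. Let $T=G+c\bar g$, where $G$ is the Einstein tensor, and put $\rho=\mu-c$ on $M$. Then
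\[
T_{ij}=T_{00}\,\bar g_{ij}+O(s^2),
\]
while at $s=0$ the Gauss and Codazzi equations give $T_{00}=\rho$ and $T_{0i}=J_i$. The identity $\div T=0$ expresses $\p_sT_{00}$ and $\p_sT_{0i}$ linearly in terms of $T$ and its spatial derivatives. On the outer neighborhood, where $|J|\le\rho$, it follows that
\begin{equation}\label{eq:T}
|T|\le C\rho,\qquad|\p_sT|\le C\big(\rho+|\nabla^g\rho|+|\nabla^gJ|\big)\qquad\text{at }s=0.
\end{equation}
In particular, $T=0$ along $\Sigma$.

\smallskip
\emph{The leaves.} Let $r$ be the signed distance from $\Sigma$ in $M$. For small functions $q,v$ on $\Sigma$, let $\cA(q,v)$ be the area of the graph $\{s=q,\ r=v\}$. Let $(\cA_q,\cA_v)$ be the $L^2(\gamma_0)$-gradient of $\cA$. Given an orthonormal normal frame of a graph, the first variation formula expresses $(\cA_q,\cA_v)$ as an invertible matrix applied to $(k,H)$. The matrix depends smoothly on the frame and on the $1$-jet of the graph. It is the identity on $\Sigma$ with the frame $(\p_s,\nu)$. Since $k=H=0$ on $\Sigma$, the linearization of $(\cA_q,\cA_v)$ at $(0,0)$ is the variation $(\delta k,\delta H)$.

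Put $\cB=2\langle X_0,\nabla\,\cdot\,\rangle_0$. This operator is skew-adjoint, and $\cB f=0$. By \eqref{eq:H} and \eqref{eq:k}, the variation $v\nu$ gives $(\delta k,\delta H)=(\cB v,\cL v)$. Since $\chi^\pm=0$ and $T=0$ on $\Sigma$, the Raychaudhuri equation shows that the variation $q(\p_s\pm\nu)$ gives $\delta(k\pm H)=0$. By linearity, the variation $q\p_s+v\nu$ gives
\begin{equation}\label{eq:lin}
\delta k=\cB v-\cL q,\qquad\delta H=\cL v-\cB q.
\end{equation}
Equivalently, $\delta(H\pm k)=(\cL\pm\cB)(v\mp q)$. The operators $\cL\pm\cB$ are adjoint to each other, annihilate $f$, and have the same quadratic form as $\cL$. So each has kernel $\R f$ and range $f^\perp$. Hence the map
\[
(q,v,h_1,h_2)\longmapsto\Big(\cA_q-h_1f,\ \cA_v-h_2f,\ \int fq,\ \int fv\Big),
\]
from a neighborhood of $0$ in $(C^{2,1/2})^2\times\R^2$ to $(C^{0,1/2})^2\times\R^2$, has invertible derivative at the origin. Let $(q_t,v_t,h(t))$ be the preimage of $(0,0,0,mt)$ given by the inverse function theorem. It is smooth by elliptic regularity, and its $t$-derivative at $0$ is $(0,f,0,0)$. Thus
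\[
q_t=O(t^2),\qquad v_t=tf+O(t^2)\qquad\text{in }C^2.
\]
The graphs $\Sigma_t$, for $0\le t\le\e$, therefore foliate a spacelike hypersurface $\widetilde M$ that is tangent to $M$ along $\Sigma$, with lapse $f$ there. We regard $q$ as the restriction of $s$ to $\widetilde M$, and we extend $\rho$ independently of $s$. Since $v_t\ge0$, we have $\rho\ge0$ on $\widetilde M$. Items (1) and (4) now follow.

\smallskip
\emph{The area.} We have $a'=h_1\int f\p_tq_t+h_2\int f\p_tv_t=mh_2$. Fix $t$, and put $F(z)=\cA(zq_t,v_t)$ for $0\le z\le1$. Then $F'(1)=h_1\int fq_t=0$. The area integrand depends smoothly on the $1$-jet of the graph, so \eqref{eq:lin} gives
\[
F''(z)=-\int q_t\cL q_t+O(t)\|q_t\|_{H^1}^2\le-C^{-1}\|q_t\|_{H^1}^2.
\]
The last step uses that $q_t$ is orthogonal to the kernel of $\cL$. Therefore $F(1)\ge F(0)+C^{-1}\|q_t\|^2$. But $F(0)$ is the area of an outward graph in $M$, so $F(0)\ge|\Sigma|$. This proves (2).

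\smallskip
\emph{The densities.} We use the argument behind Glaeser's inequality for nonnegative functions. Let $\zeta$ be one of the functions $\rho$ and $\rho+J(e_i)$, where $e_1,e_2,e_3$ is an orthonormal frame of $M$ near $\Sigma$. Then $0\le\zeta\le2\rho$ where $r\ge0$. At a point with $r=v_t$, Taylor's formula along the geodesic in the direction $-\nabla^g\zeta$ gives
\[
l\,|\nabla^g\zeta|\le\zeta+Cl^2\qquad\text{for }0\le l\le v_t.
\]
For any fixed $\e_1>0$, we may take $l=|q_t|/\e_1$ once $t$ is small, because $q_t=O(t^2)$ and $v_t\ge t/2$. Thus $|q||\nabla^g\zeta|\le2\e_1\rho+Cq^2/\e_1$. By \eqref{eq:T}, at points of $\widetilde M$ the components of $T$ satisfy
\[
\big|T|_{s=q}-T|_{s=0}\big|\le C(\e_1+t^2)\rho+C(\e_1)\,q^2.
\]
The unit normal of $\widetilde M$ is $\tilde n=\p_s+O(t)$. Moreover, $\tilde\mu-c=T(\tilde n,\tilde n)$, and $\tilde J$ is the tangential part of $T(\tilde n,\cdot)$. Choosing first $\e_1$ and then $\e$ small gives (3).
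\end{proof}

\section{Main result: Local splitting}\label{sec:main}

We use the following two notions in their local form, which is weaker than the global one. A MOTS $\Sigma$ is \emph{weakly outermost} if some outer neighborhood contains no surface homologous to $\Sigma$ with $\theta^+<0$. Such a MOTS is stable, as one sees by deforming it along a principal eigenfunction. A surface $\Sigma$ is \emph{outer area-minimizing} if some outer neighborhood contains no homologous surface of smaller area. Such a surface has $H\ge0$. If it is minimal, then it is a stable minimal surface, because the first eigenfunction of the Jacobi operator is positive.

\begin{theorem}\label{thm:main}
Let $(M^3,g,K)$ be an initial data set with $\mu-|J|\ge c$ for some $c\in\R$. Let $\Sigma$ be a spherical MOTS that is weakly outermost or is a stable minimal surface. Then, for every axial field $\eta$ on $\Sigma$,
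\begin{equation}\label{eq:main}
c\,|\Sigma|\le4\pi\Big(2-\sqrt{1+3j^2}\Big),\qquad j=\frac{8\pi\cJ_\eta}{|\Sigma|}.
\end{equation}
Suppose that equality holds for some $\eta$, that $\Sigma$ is outer area-minimizing, and that either
\begin{enumerate}
\item[\rm(a)] $\Sigma$ is weakly outermost and $c|\Sigma|>2\pi(3-\sqrt3)$, or
\item[\rm(b)] $\Sigma$ is minimal.
\end{enumerate}
Let $R$ and $\beta$ be as in Proposition~\ref{prop:inf}. Then, up to isometry, the following hold on an outer neighborhood $U=[0,\e)\times S^2$ of $\Sigma$:
\begin{enumerate}
\item[\rm(1)] $g=\Gamma\,dt^2+\gamma_0$;
\item[\rm(2)] $K=\sqrt\Gamma\,\big(\alpha(t)\,dt\otimes dt+dt\otimes X_0+X_0\otimes dt\big)$ for some function $\alpha(t)$;
\item[\rm(3)] $\mu=c$ and $J=0$;
\item[\rm(4)] $\p_\varphi$ preserves $g$ and $K$, and each sphere $\{t\}\times S^2$ has $\chi^\pm=0$, area $|\Sigma|$, and Komar angular momentum $\cJ_\eta$.
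\end{enumerate}
\end{theorem}

For $j=0$, case (a) is the splitting theorem of \cite{GM18}. The data covered by the rigidity statement of \cite{GM25} have $|\Sigma|=4\pi/c$, so they also belong to this case. Case (b) does not require $\Sigma$ to be weakly outermost, even when $j=0$.

We first reduce (a) to (b).

\begin{lemma}\label{lem:minimal}
In case {\rm(a)} of Theorem~\ref{thm:main}, $\Sigma$ is minimal.
\end{lemma}

\begin{proof}
Equality in \eqref{eq:main} gives equality in \eqref{eq:ineq}. By Proposition~\ref{prop:inf}, we have $\gamma=\gamma_0$, $J^\top=0$, and $\lambda_1(L)=0$. By Lemma~\ref{lem:model}, $\sigma>0$. A MOTS with $\lambda_1(L)=0$ is the leaf $\Sigma_0$ of a local foliation of $M$ whose leaves $\Sigma_t$ have constant null expansion $\theta^+=\theta(t)$; see \cite[Lemma~2.3]{G}. Let $\phi$ be the lapse. Pairing $L\phi=\theta'(0)$ with a positive element of the kernel of $L^*$ gives $\theta'(0)=0$. So $\theta=O(t^2)$, and $\phi|_\Sigma$ is a principal eigenfunction.

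Apply Lemma~\ref{lem:conf}, and put $u=\ln(\phi/f)$. At $t=0$ we have $w=0$, $k=-H$, $J(Z)=0$, and, by Proposition~\ref{prop:inf}, $\xi=du$. Since $Z(f)=0$, we find $\cM(0)=\int Z(u)=0$ and
\[
\cM'(0)=-\int\phi\big(HZ(u)+Z(H)\big)=-\int Z(\phi H)=0.
\]
Thus $\cM=O(t^2)$.

Multiply \eqref{eq:theta} by $\Gamma$ and integrate over $\Sigma_t$, for $t\ge0$. By \eqref{eq:square} and $Q\le\kappa-c$,
\[
\theta'\int_{\Sigma_t}\frac\Gamma\phi\,dA\le\int\Big(|\nabla f|_0^2+\Gamma\big(\kappa_0-\Delta_0w-ce^{2w}-|X-du|_0^2\big)\Big)+O(t^2).
\]
We have $\Gamma|X-du|_0^2\ge b+2(\xi-du)(Z)$ and $w=\frac12(e^{2w}-1)+O(t^2)$. Using parts (1) and (2) of Lemma~\ref{lem:model}, we obtain
\begin{align*}
\theta'\int_{\Sigma_t}\frac\Gamma\phi\,dA&\le-\int(e^{2w}-1)\big(\tfrac12\Delta_0\Gamma+c\Gamma\big)-2\int\xi(Z)+O(t^2)\\
&=-\sigma a-2\cM+O(t^2)\\
&=-\sigma t\int_\Sigma\phi H\,dA+O(t^2).
\end{align*}
Now $H\ge0$ on $\Sigma$. If $H\not\equiv0$, then $\theta(t)<0$ for all small $t>0$, which is impossible for a weakly outermost MOTS.
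\end{proof}

\begin{proposition}\label{prop:split}
Under the hypotheses of Lemma~\ref{lem:fol}, statements {\rm(1)--(3)} of Theorem~\ref{thm:main} hold on an outer neighborhood of $\Sigma$, in coordinates that extend the given parametrization of the throat.
\end{proposition}

\begin{proof}
We work with the data and the foliation on $\widetilde M$ given by Lemma~\ref{lem:fol}, with the leaves identified as in Lemma~\ref{lem:conf}. Since $\widetilde M$ is tangent to $M$ along $\Sigma$, the two slices induce the same form $X$ on $\Sigma$. So $\xi=0$ and $\cM=0$ at $t=0$. Put $u=\ln(\phi/f)$ and
\begin{align*}
E(t)&=\|A\|^2+\|p\|^2+\|\xi\|^2+\|\nabla w\|^2+\|\nabla(u+w)\|^2+\int\rho,\\
S(t)&=|h|+a+\int_0^t(E+|h|+a)\,dt.
\end{align*}
Every term here is nonnegative, and $S(0)=0$. We will show that $E$ and $S$ vanish.

\smallskip
\emph{Step 1: the flux.} By Lemma~\ref{lem:fol}, the functions $H$, $k$, and $Z(k)$ are $O(|h|)$, and $\int|\tilde J|\le C(E+a)$. Lemma~\ref{lem:conf} then gives $|\cM'|\le C(E+|h|+a+\|w\|^2)$. Together with \eqref{eq:Vw}, this yields
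\begin{equation}\label{eq:step1}
\|w\|^2+|\cM|\le CS.
\end{equation}

\smallskip
\emph{Step 2: the equation for $k$.} By Lemma~\ref{lem:fol}, we have $\phi=f+O(t)$ and
\begin{equation}\label{eq:dots}
(\dot k,\dot H)=fh'+O(t|h'|+|h|).
\end{equation}
Multiply \eqref{eq:k} by $\phi$ and integrate over $\Sigma_t$. The divergence term drops out, and we get
\begin{equation}\label{eq:step2}
|h_1'|\le C(E+S+t|h'|).
\end{equation}

\smallskip
\emph{Step 3: the equation for $H$.} We have $\kappa=e^{-2w}(\kappa_0-\Delta_0w)$. Since $\cL f=0$,
\[
\frac{\Delta_0\phi}{\phi}=\kappa_0-c-|X_0|_0^2+\Gamma^{-1}\div_0(\Gamma\nabla u)+|\nabla u|_0^2.
\]
Put $\Theta=\tilde\mu-c+\frac12|A|^2+\frac12|p|^2$. Then \eqref{eq:H} becomes
\begin{equation}\label{eq:pointwise}
\begin{split}
\Gamma\Big(\frac{\dot H}{\phi}+\Theta\Big)={}&-e^{-2w}\Big(\div_0(\Gamma\nabla u)+\Gamma|\nabla u|_0^2+\Gamma\Delta_0w+2\xi(Z)+\Gamma|\xi|_0^2\Big)\\
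&-c\,\Gamma(1-e^{-2w})+O(|h|).
\end{split}
\end{equation}
We integrate this with respect to $\gamma_0$, rather than $\gamma_t$; this choice produces the term $|\nabla w|^2$ that was needed in Step~1. Integration by parts gives
\begin{align*}
\int e^{-2w}\div_0(\Gamma\nabla u)&=2\int\Gamma e^{-2w}\langle\nabla u,\nabla w\rangle_0,\\
\int e^{-2w}\Gamma\Delta_0w&=2\int\Gamma e^{-2w}|\nabla w|_0^2+\tfrac12\int(1-e^{-2w})\Delta_0\Gamma.
\end{align*}
By Lemma~\ref{lem:model}(2), the integral of \eqref{eq:pointwise} is therefore
\begin{equation}\label{eq:integrated}
\int\frac{\Gamma\dot H}{\phi}=-E^*-\int(1-e^{-2w})(\sigma+2b)-2\int e^{-2w}\xi(Z)+O(|h|),
\end{equation}
where
\[
E^*=\int\Gamma\Big(\Theta+e^{-2w}\big(|\nabla(u+w)|_0^2+|\nabla w|_0^2+|\xi|_0^2\big)\Big).
\]
Items (2) and (3) of Lemma~\ref{lem:fol} give $C^{-1}E-Ca\le E^*\le C(E+a)$. Since $1-e^{-2w}=e^{2w}-1+O(w^2)$, the two middle terms on the right of \eqref{eq:integrated} add up to
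\[
-\sigma a-2\cM+O\big(\|w\|^2+\|w\|\|\xi\|\big).
\]
By \eqref{eq:step1} and \eqref{eq:dots}, we conclude that
\begin{equation}\label{eq:step3}
mh_2'=-E^*+O\big(S+\sqrt{SE}+t|h'|\big).
\end{equation}

\smallskip
\emph{Step 4: vanishing.} For small $t$, \eqref{eq:step2} and \eqref{eq:step3} give $|h'|\le C(E+S)$. Insert this in \eqref{eq:step3}, and absorb $\sqrt{SE}$ and $tE$. For some constant $c_1>0$ and all small $t$, we obtain
\begin{equation}\label{eq:h2}
h_2'\le-c_1E+CS.
\end{equation}
The function $S$ is Lipschitz. Since $a'=mh_2$, it satisfies $S'\le C(E+S)$ almost everywhere. Gronwall's inequality gives $S(t)\le C\int_0^tE\,dt$. Integrating \eqref{eq:h2}, we find
\[
h_2(t)\le-(c_1-Ct)\int_0^tE\,dt\le-\frac{c_1}{2}\int_0^tE\,dt
\]
for small $t$. Hence $a'\le0$. But $a\ge0$ and $a(0)=0$, so $a\equiv0$ and $h_2\equiv0$. It follows that $E\equiv0$, and then $S\equiv0$.

\smallskip
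\emph{Step 5: the data.} Since $a\equiv0$, Lemma~\ref{lem:fol} gives $q\equiv0$, so $\widetilde M$ is an outer neighborhood of $\Sigma$ in $M$. From $E\equiv0$ we get $\mu=c$, $J=0$, $A=p=0$, and $X=X_0$. By \eqref{eq:Vw}, $V=0$ and $w=0$, so $u$ depends only on $t$. After a change of the parameter $t$ we have $\phi=f$, which is (1). Finally, \eqref{eq:X} reduces to $d(fK_{\nu\nu})=0$ on each leaf. Thus $fK_{\nu\nu}=\alpha(t)$, which is (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\lambda\le1$ and $3(1-\lambda)(1-\lambda/3)=(2-\lambda)^2-1$, the bound \eqref{eq:main} is a restatement of Proposition~\ref{prop:inf}. Under the further hypotheses, $\Sigma$ is minimal, either by (b) or by Lemma~\ref{lem:minimal}. Being outer area-minimizing, it satisfies (M). So it is a throat, by Proposition~\ref{prop:inf}. Proposition~\ref{prop:split} now gives (1)--(3). Statement (4) follows from these and Lemma~\ref{lem:model}(3).
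\end{proof}

As in \cite{BBN}, the splitting extends to the whole manifold when $\Sigma$ minimizes area globally.

\begin{corollary}\label{cor:global}
Let $(M^3,g,K)$ be complete, connected, and without boundary, with $\mu-|J|\ge c$ for some $c\in\R$. Let $\Sigma$ be a spherical MOTS of least area among the immersed spheres homotopic to it. Then \eqref{eq:main} holds. If equality holds for some $\eta$, there is a covering $\Phi:\R\times S^2\to M$ such that $\Phi^*g$ and $\Phi^*K$ have the form {\rm(1)} and {\rm(2)} of Theorem~\ref{thm:main}.
\end{corollary}

\begin{proof}
The sphere $\Sigma$ satisfies (M), so \eqref{eq:main} holds, and in the case of equality $\Sigma$ is a throat. Give $\R\times S^2$ the complete metric $\Gamma\,dt^2+\gamma_0$. Let $t_1\in(0,\infty]$ be maximal such that the map of Proposition~\ref{prop:split} extends to a local isometry $\Phi:[0,t_1)\times S^2\to M$ satisfying (2) and (3). Suppose that $t_1<\infty$.

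The coordinate $t$ is monotone along geodesics of the model, and the model has positive injectivity radius. For $z$ with $t(z)$ slightly less than $t_1$, the map $\exp_{\Phi(z)}\circ\,d\Phi_z\circ\exp_z^{-1}$ is therefore defined on a ball of fixed radius about $z$, and agrees there with $\Phi$ wherever $t<t_1$. So $\Phi$ extends smoothly to $t=t_1$. By continuity, $\Phi(t_1,\cdot)$ is an immersed throat. It is homotopic to $\Sigma$ and has the same area. Proposition~\ref{prop:split} applies to it, after the data are pulled back by its normal exponential map. This continues $\Phi$ beyond $t_1$ as a $C^1$ local isometry, which is smooth by the Myers--Steenrod theorem. This contradicts maximality, so $t_1=\infty$.

With respect to $-\nu$, the sphere $\Sigma$ is a throat with parameter $-\beta$, so the same argument extends $\Phi$ to $t\le0$. A local isometry from a complete manifold to a connected one is a covering.
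\end{proof}

\section{Rotating Nariai spacetimes and other examples}\label{sec:models}

Let $g_2$ be a two-dimensional Lorentzian metric of constant curvature $\sigma$. Let $\vartheta$ be a $1$-form such that $d\vartheta$ is $2\beta R^{-2}$ times the area form of $g_2$. Consider
\begin{equation}\label{eq:NH}
\bar g=\Gamma\,g_2+R^2\Big(\frac{dx^2}{P}+P\,(d\varphi+\vartheta)^2\Big).
\end{equation}
For $\beta\ne0$, the coordinates $2\beta x$ and $R^2\varphi/(2\beta)$ turn this into the metric of Kunduri and Lucietti \cite[eqs.~(1)--(2)]{KL}, with their constants $(\beta,C^2,\Lambda)$ equal to $(1,-\sigma,c)$. For $c\le0$ it is the near-horizon geometry of the extreme Kerr or Kerr--anti-de Sitter black hole, and it satisfies $\mathrm{Ric}=c\bar g$. This equation persists for $c>0$, by analyticity in $\beta$, and \eqref{eq:NH} is then the corresponding limit of Kerr--de Sitter. The members with $\sigma>0$, that is, with $c|\Sigma|>2\pi(3-\sqrt3)$, are the rotating Nariai spacetimes, including the standard one at $\beta=0$. In the notation of \cite[Section~6]{GM25}, $|\beta|=a/r_c$.

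The data of Theorem~\ref{thm:main} are slices of \eqref{eq:NH}. Indeed, given $\alpha(t)$, solve $\p_s^2\ell=\sigma\ell$ with $\ell=1$ and $\p_s\ell=\alpha(t)$ at $s=0$. Near $s=0$, take
\[
g_2=-ds^2+\ell^2dt^2,\qquad\vartheta=2\beta R^{-2}\Big(\int_0^s\ell\,ds\Big)dt.
\]
The slice $s=0$ has unit normal $\Gamma^{-1/2}\p_s$. Its metric and second fundamental form are those in (1) and (2).

Conversely, for any $R$, $\beta$, and $\alpha$, these data have $\mu=c$ and $J=0$, by \eqref{eq:H}--\eqref{eq:X} and Lemma~\ref{lem:model}(1). The sphere $\Sigma=\{t=0\}$ is minimal, and it attains equality in \eqref{eq:main} by Lemma~\ref{lem:model}(3). It is outer area-minimizing, because the projection onto $\Sigma$ does not increase lengths. It is weakly outermost, because the leaves are MOTS: a homologous surface has $\theta^+\ge0$ at a point where $t$ is largest on it. Thus every model occurs in Theorem~\ref{thm:main}, and \eqref{eq:main} is sharp for every value of $j$.

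Our last result shows that the range in case (a) is optimal, and that area minimization is needed throughout that range.

\begin{proposition}\label{prop:examples}
Fix $R$ and $\beta$, and let $\iota\in\{1,-1\}$ satisfy $\iota\sigma\le0$. There are initial data on $[0,\e)\times S^2$, with $\mu-|J|\ge c$, in which $\Sigma=\{t=0\}$ is a weakly outermost MOTS with $(\gamma,X)=(\gamma_0,X_0)$ and $\iota H>0$. In particular, $\Sigma$ attains equality in \eqref{eq:main}, but the data do not split. If $\iota=1$, then $\Sigma$ is also outer area-minimizing.
\end{proposition}

\begin{proof}
For a constant $B$, put $\gamma_t=e^{\iota t}\gamma_0$ and $X_t=e^{-\iota t-Bt^2}X_0$. Let $\zeta(t)$ be the first eigenvalue of
\[
-\Delta_0+\kappa_0-ce^{\iota t}-|X_t|_0^2.
\]
Let $\phi(t,\cdot)>0$ be a smooth family of first eigenfunctions with $\phi(0,\cdot)=f$. These are independent of $\varphi$, since the eigenvalue is simple. By Lemma~\ref{lem:model}, $\zeta(0)=0$ and
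\[
m\zeta'(0)=\iota\int(2b-c\Gamma)=-\iota\sigma|\Sigma|\ge0.
\]
If $\sigma=0$, then $b\not\equiv0$, and $m\zeta''(0)$ equals $4B\int b$ plus a constant independent of $B$. In every case we can therefore fix $B$ so that $\zeta(t)\ge t^2$ for small $t\ge0$.

Let $g=\phi^2dt^2+\gamma_t$, so that $A=\iota\gamma_t/(2\phi)$ and $H=\iota/\phi$. For a constant $D$, define $K$ by
\[
p=-A,\qquad X=X_t,\qquad\phi K_{\nu\nu}=-\iota(\ln\phi+D).
\]
Every leaf has $\chi^+=0$. Equations \eqref{eq:theta}, \eqref{eq:X}, and \eqref{eq:k} give, respectively,
\[
\mu+J(\nu)=c+e^{-\iota t}\zeta(t),\qquad\phi J^\top=-2BtX_t,\qquad J(\nu)=-D\phi^{-2}+O(1),
\]
where the last error term is independent of $D$. For large $D$ we have $J(\nu)<0$, and hence
\[
\mu-|J|\ge\mu+J(\nu)-\frac{|J^\top|^2}{2|J(\nu)|}\ge c+e^{-\iota t}t^2-\frac{Ct^2}{D}\ge c.
\]
The leaves are MOTS, so $\Sigma$ is weakly outermost. If $\iota=1$, the projection onto $\Sigma$ does not increase lengths, so $\Sigma$ is outer area-minimizing.
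\end{proof}

\begin{remark}
In case (a), ``weakly outermost'' cannot be weakened to ``stable''. Consider the extreme Schwarzschild--de Sitter metric with $c=1$,
\[
-F\,dv^2+2\,dv\,dr+r^2g_{S^2},\qquad F=-\frac{(r-1)^2(r+2)}{3r},
\]
and its spacelike slice $v=r$, $r\ge1$. The null expansion $\theta^+$ of the round spheres is a positive multiple of $F$, which has a double zero at $r=1$. So $\{r=1\}$ is a stable, outer area-minimizing MOTS of area $4\pi$. It has $H>0$, so the data do not split.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AMS} L.~Andersson, M.~Mars, and W.~Simon, \emph{Stability of marginally outer trapped surfaces and existence of marginally outer trapped tubes}, Adv. Theor. Math. Phys. \textbf{12} (2008), 853--888.

\bibitem{BBN} H.~Bray, S.~Brendle, and A.~Neves, \emph{Rigidity of area-minimizing two-spheres in three-manifolds}, Comm. Anal. Geom. \textbf{18} (2010), 821--830.

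\bibitem{BK} E.~T.~Bryden and M.~A.~Khuri, \emph{The area-angular momentum-charge inequality for black holes with positive cosmological constant}, Classical Quantum Gravity \textbf{34} (2017); arXiv:1611.10287.

\bibitem{DR} S.~Dain and M.~Reiris, \emph{Area--angular momentum inequality for axisymmetric black holes}, Phys. Rev. Lett. \textbf{107} (2011), 051101.

\bibitem{GRS} M.~E.~Gabach Cl\'ement, M.~Reiris, and W.~Simon, \emph{The area-angular momentum inequality for black holes in cosmological spacetimes}, Classical Quantum Gravity \textbf{32} (2015); arXiv:1501.07243.

\bibitem{G} G.~J.~Galloway, \emph{Rigidity of outermost MOTS: the initial data version}, Gen. Relativity Gravitation \textbf{50} (2018); arXiv:1712.02247.

\bibitem{GM18} G.~J.~Galloway and A.~Mendes, \emph{Rigidity of marginally outer trapped 2-spheres}, Comm. Anal. Geom. \textbf{26} (2018), 63--83.

\bibitem{GM25} G.~J.~Galloway and A.~Mendes, \emph{Stability and rigidity of axisymmetric marginally outer trapped two-spheres}, arXiv:2511.02480.

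\bibitem{GS} G.~J.~Galloway and R.~Schoen, \emph{A generalization of Hawking's black hole topology theorem to higher dimensions}, Comm. Math. Phys. \textbf{266} (2006), 571--576.

\bibitem{JRD} J.~L.~Jaramillo, M.~Reiris, and S.~Dain, \emph{Black hole area--angular momentum inequality in non-vacuum spacetimes}, Phys. Rev. D \textbf{84} (2011), 121503.

\bibitem{Ko} M.~Korzy\'nski, \emph{Quasi-local angular momentum of non-symmetric isolated and dynamical horizons from the conformal decomposition of the metric}, Classical Quantum Gravity \textbf{24} (2007), 5935.

\bibitem{KL} H.~K.~Kunduri and J.~Lucietti, \emph{A classification of near-horizon geometries of extremal vacuum black holes}, J. Math. Phys. \textbf{50} (2009); arXiv:0806.2051.

\bibitem{R} M.~Reiris, \emph{On extreme Kerr-throats and zero temperature black-holes}, Classical Quantum Gravity \textbf{31} (2014); arXiv:1209.4530.

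\end{thebibliography}

\end{document}
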